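\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Mc}{M_{H^\pm}}
\newcommand{\real}{{\rm Re}\,}

\begin{document}

\title{Wrong-sign Yukawa couplings in two-Higgs-doublet models:\\
Optimal analytic bounds from stability, unitarity, and $b\to s\gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive analytic bounds on the wrong-sign scenarios of two-Higgs-doublet
models (2HDMs). In the Aligned 2HDM with a general stable potential, the
couplings of the 125 GeV Higgs boson imply a lower bound on the one-loop
$b\to s\gamma$ amplitude in which no heavy mass appears. A wrong-sign bottom
coupling then prevents the top coupling from falling more than a few percent
below the gauge coupling. This excludes the $1\sigma$ regions that Heo, Lee,
and Park found to fit the Higgs data better than the Standard Model. With a
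softly broken $\mathbb Z_2$ symmetry, we obtain an optimal ceiling on the
charged Higgs mass for all $\tan\beta$, equal to 724 GeV for equal and opposite
Yukawa couplings, together with a floor on the charged Higgs contribution to
$h\to\gamma\gamma$. The fitted wrong-sign regions of types II and IV cannot be
realized, and that of type III requires a charged Higgs boson lighter than
134 GeV. Table~\ref{tab:main} collects the results.
\end{abstract}

\maketitle

\section{Introduction}

The scalar discovered at the LHC in 2012~\cite{ATLAS12,CMS12} has now been
measured in all of its main channels, and the sizes of its couplings are close
to those of the Standard Model (SM)~\cite{CMS26,ATLAS26}. The signs of the
bottom and tau Yukawa couplings are much less well known, since they enter the
rates only through small interference terms. In two-Higgs-doublet models
(2HDMs), either sign can be reversed.

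\medskip

Recently, Heo, Lee, and Park fitted 12 scenarios of 2HDMs to the Run 1 and
Run 2 data~\cite{HLP}. Six of these have a wrong sign. The authors found that
two of them, {\bf II}$^-$ and {\bf IV}$^-$, are disfavored, while the other
four describe the data better than the SM. In particular, the Aligned
2HDM~\cite{PT} with a wrong-sign bottom coupling reaches $\chi^2\simeq77$,
against 85.3 for the SM. It does so by lowering the top coupling to $0.89$,
which compensates for the enhanced gluon fusion.

\medskip

Much is known numerically about this regime. For a softly broken
$\mathbb Z_2$ symmetry, Ferreira, Gunion, Haber, and Santos showed that the
charged Higgs loop in $h\to\gamma\gamma$ does not decouple and that unitarity
limits the heavy masses~\cite{FGHS}. Scans reach charged Higgs masses of about
700 GeV~\cite{FLW}, and combined analyses strongly constrain the type-II
case~\cite{CE,Atkinson}. In the Aligned 2HDM, $b\to s\gamma$ limits the product
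of the two quark alignment parameters at a given charged Higgs mass~\cite{JPT},
and wrong-sign branches appear in the fits of Refs.~\cite{CIP,EPP,KMP}. The
work closest to ours is that of Kanemura, Mondal, and Yagyu~\cite{KMY}. They
computed the $b\to s\gamma$ lower limit on this mass for chosen wrong-sign
parameters and studied it alongside unitarity and stability.

\medskip

In this work, we prove three inequalities that hold throughout the wrong-sign
parameter space. The first eliminates all the heavy masses from the
$b\to s\gamma$ constraint and turns it into a condition on the 125 GeV Higgs
couplings alone. The second is an optimal ceiling on the charged Higgs mass in
the $\mathbb Z_2$ models. The third is a floor on their diphoton form factor,
valid away from the exact wrong-sign limit. To our knowledge, none has been
given before. We perform no fit or scan: every number below follows from a
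closed formula and published inputs.

\medskip

Section~\ref{sec:frame} fixes the notation and the constraints. The
inequalities are derived in Sec.~\ref{sec:res} and applied to the individual
scenarios in Sec.~\ref{sec:disc}, and Sec.~\ref{sec:conc} concludes.
Appendix~\ref{app:opt} proves the optimality statements, and
Appendix~\ref{app:cp} extends the bounds to CP violation.
Appendix~\ref{app:za} corrects the $Z\gamma$ form factor used in
Ref.~\cite{HLP}.

\section{Framework}
\label{sec:frame}

We follow the conventions of Ref.~\cite{HLP}. In the Higgs basis, let
$a={\cal H}_1^\dagger{\cal H}_1$, $b={\cal H}_2^\dagger{\cal H}_2$, and
$z={\cal H}_1^\dagger{\cal H}_2$. The quartic part of the potential is
\begin{equation}
V_4=Z_1a^2+Z_2b^2+Z_3ab+Z_4|z|^2+\left(Z_5z^2+Z_6az+Z_7bz+{\rm h.c.}\right),
\end{equation}
with real coefficients except in Appendix~\ref{app:cp}. The mass matrix of the
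CP-even fields $\varphi_{1,2}$ has the entries
\begin{equation}
{\cal M}^2_{11}=2Z_1v^2\,,\qquad {\cal M}^2_{12}=Z_6v^2\,,\qquad
{\cal M}^2_{22}=\Mc^2+\tfrac12(Z_4+2Z_5)v^2\,,
\label{eq:mass}
\end{equation}
where $v=246.22$ GeV. The lighter eigenstate is
$h=c_\gamma\varphi_1-s_\gamma\varphi_2$, with $M_h=125$ GeV and $c_\gamma>0$.
Its normalized couplings are
\begin{equation}
C_V=c_\gamma\,,\qquad C_f=c_\gamma-\zeta_fs_\gamma\quad(f=u,d,\ell)\,,\qquad
g_{_{hH^+H^-}}=c_\gamma Z_3-s_\gamma Z_7\,,
\end{equation}
where $\zeta_f$ are the alignment parameters. The Higgs data constrain the
combinations
\begin{equation}
\delta_f\equiv C_V-C_f=\zeta_fs_\gamma\,,\qquad
X\equiv g_{_{hH^+H^-}}\,v^2/\Mc^2\,.
\end{equation}
A wrong sign means $\delta_f\simeq2$. The charged Higgs loop adds
$\Delta S^\gamma=XF_0(\tau)/2$ to the diphoton form factor, whose SM value is
about $-6.54$. Here $\tau=M_h^2/4\Mc^2$ and
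$F_0(\tau)=(\arcsin^2\!\sqrt\tau-\tau)/\tau^2$. Since $F_0\ge1/3$ for
$\tau\le1$, we have $\Delta S^\gamma\ge X/6$ whenever $X\ge0$.

\medskip

In types II, III (lepton-specific), and IV (flipped), the up-type quarks couple
to $\Phi_2=s_\beta{\cal H}_1+c_\beta{\cal H}_2$. The doublet
$\Phi_1=c_\beta{\cal H}_1-s_\beta{\cal H}_2$ couples to $\{d,\ell\}$, $\ell$,
and $d$, respectively. The normalized couplings of the two classes of fermions
are $C_1=c_\gamma+s_\gamma t_\beta$ and $C_2=c_\gamma-s_\gamma/t_\beta$. The
$\mathbb Z_2$ symmetry that enforces these assignments~\cite{GW}, if broken
only softly, also restricts the potential to
\begin{equation}
V_4=\tfrac12\lambda_1|\Phi_1|^4+\tfrac12\lambda_2|\Phi_2|^4
+\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dagger\Phi_2|^2
+\tfrac12\left[\lambda_5(\Phi_1^\dagger\Phi_2)^2+{\rm h.c.}\right].
\label{eq:VZ2}
\end{equation}
Reference~\cite{HLP} keeps the potential general for all types. We assume
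Eq.~(\ref{eq:VZ2}) for types II--IV, and no such restriction for the Aligned
2HDM. We write $\lambda_{45}=\lambda_4+\lambda_5$,
$\lambda_{345}=\lambda_3+\lambda_{45}$, and
$\overline M^2=\Mc^2+\lambda_{45}v^2/2$.

\medskip

We use two tree-level conditions. Boundedness from below (BFB) requires
$V_4\ge0$. Unitarity (UNIT) requires the eigenvalues of the scalar scattering
matrices to be at most $\Lambda$ in modulus. Unless stated otherwise we take
$\Lambda=8\pi$, corresponding to $|a_0|\le1/2$.\footnote{The limit
$g_{_{hH^+H^-}}\lesssim8.4\simeq8\pi/3$ reported in Ref.~\cite{HLP} indicates
the stricter choice $\Lambda=4\pi$.}
For the general potential we need only that $6Z_2$ is a diagonal element of one
of these matrices~\cite{GI}, so that $Z_2\le\Lambda/6$. For
Eq.~(\ref{eq:VZ2}), the eigenvalues are~\cite{KKT,GI}
\begin{gather}
\lambda_3\pm\lambda_4\,,\qquad\lambda_3\pm|\lambda_5|\,,\qquad
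\lambda_3+2\lambda_4\pm3|\lambda_5|\,,\qquad
\lambda_+\pm\sqrt{\lambda_-^2+\lambda_4^2}\,,\nonumber\\
\lambda_+\pm\sqrt{\lambda_-^2+|\lambda_5|^2}\,,\qquad
3\lambda_+\pm\sqrt{9\lambda_-^2+(2\lambda_3+\lambda_4)^2}\,,
\label{eq:eig}
\end{gather}
with $\lambda_\pm=(\lambda_1\pm\lambda_2)/2$. They imply that
$|2\lambda_3+\lambda_4|$, $|\lambda_3-\lambda_4|$, and
$|\lambda_3+2\lambda_4|+3|\lambda_5|$ are each at most $\Lambda$, and that
$\lambda_1$ and $|\lambda_5|$ are at most $\Lambda/3$. Adding the first three
conditions in pairs, a device long used for mass bounds~\cite{KKT,HK}, gives
\begin{equation}
\lambda_3\le\frac{2\Lambda}3\,,\qquad
\lambda_3+\lambda_4+|\lambda_5|\le\frac{2\Lambda}3\,,\qquad
|\lambda_4|+|\lambda_5|\le\frac{2\Lambda}3\,.
\label{eq:unit}
\end{equation}

\medskip

The one-loop charged Higgs contributions to the dipole coefficients of
$b\to s\gamma$ are
$\Delta C_i=\zeta_u^2F_i^{(1)}(y)/3-\zeta_u\zeta_dF_i^{(2)}(y)$, with $i=7,8$
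and $y=m_t^2/\Mc^2$~\cite{CDGG,JPT}. In Feynman-parameter form,
\begin{equation}
\Delta C_i=\int_0^1\!dx\,
\frac{w_i(x)\,m_t^2}{(1-x)\Mc^2+x\,m_t^2}
\left[\zeta_u\zeta_d-\frac{1-x}2\,\zeta_u^2\right],\qquad
w_7=\frac{x(3-x)}6\,,\quad w_8=\frac{x^2}2\,.
\label{eq:C78}
\end{equation}
The coefficients of $\zeta_u\zeta_d$, which we call $G_i=-F_i^{(2)}$, are
\begin{equation}
G_7(y)=\frac{y(2-3y)}{6(1-y)^3}\ln\frac1y-\frac{y(3-5y)}{12(1-y)^2}\,,\qquad
G_8(y)=\frac{y}{2(1-y)^3}\ln\frac1y-\frac{y(3-y)}{4(1-y)^2}\,.
\label{eq:G}
\end{equation}
We take $m_t=163$ GeV at the matching scale of 160 GeV. For small
$\Delta C_i$, the branching ratio is lowered by $D\times10^{-4}$,
where~\cite{MRS}
\begin{equation}
D\equiv8.25\,\Delta C_7+2.10\,\Delta C_8\,.
\end{equation}
The SM prediction is now $(3.54\pm0.14)\times10^{-4}$~\cite{Misiak26,Czaja26},
and the measured average is $(3.49\pm0.19)\times10^{-4}$~\cite{HFLAV}. The
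two-sided 95\% CL interval ends at $D=0.51$. To cover the quadratic term, which
is about $0.02$ there, we adopt
\begin{equation}
D\le0.55\,.
\label{eq:Dlim}
\end{equation}
We discard the distant solution in which the amplitude reverses its sign, since
it conflicts with $\bar B\to X_s\ell^+\ell^-$~\cite{GHM}. For types II and IV,
Ref.~\cite{HLP} uses $\Mc>800$ GeV~\cite{MRS}. The updated limit is
670 GeV~\cite{Czaja26}, and we consider both.

\section{Analysis and Results}
\label{sec:res}

\noindent{\bf A floor on $b\to s\gamma$.}
We start with the general potential. Evaluate $V_4$ on the neutral
configuration ${\cal H}_1=(0,\sqrt{c_\gamma})^T$,
${\cal H}_2=(0,-s_\gamma/2\sqrt{c_\gamma})^T$, for which $a=c_\gamma$,
$z=-s_\gamma/2$, and $b=b_0\equiv s_\gamma^2/4c_\gamma$:
\begin{equation}
V_4=\left[Z_1c_\gamma^2-Z_6c_\gamma s_\gamma
+\tfrac14(Z_4+2Z_5)s_\gamma^2\right]
+(c_\gamma Z_3-s_\gamma Z_7)\,b_0+Z_2b_0^2\,.
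\label{eq:test}
\end{equation}
Testing BFB along chosen directions is standard, see for example
Ref.~\cite{Bahl}. The merit of this direction is that the first two terms
contain only physical quantities. We have
$M_h^2=c_\gamma^2{\cal M}^2_{11}-2c_\gamma s_\gamma{\cal M}^2_{12}
+s_\gamma^2{\cal M}^2_{22}$, so by Eq.~(\ref{eq:mass}) the square bracket
equals $(M_h^2-s_\gamma^2\Mc^2)/2v^2$. The coefficient of $b_0$ is
$g_{_{hH^+H^-}}$. Therefore
\begin{equation}
0\le2v^2V_4=M_h^2-s_\gamma^2\Mc^2\left(1-\frac X{2c_\gamma}\right)
+\frac{Z_2v^2s_\gamma^4}{8c_\gamma^2}\,.
\end{equation}
For $X<2c_\gamma$, the condition $Z_2\le\Lambda/6$ now gives
\begin{equation}
s_\gamma^2\Mc^2\le m_*^2\equiv
\frac{M_h^2+\Lambda v^2s_\gamma^4/48c_\gamma^2}{1-X/2c_\gamma}\,.
\label{eq:mstar}
\end{equation}
The term with $\Lambda$ is below $0.014\,M_h^2$ for $|s_\gamma|\le0.28$, so
unitarity plays almost no role.

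After the substitution $\zeta_f=\delta_f/s_\gamma$, Eq.~(\ref{eq:C78}) depends
on $\Mc$ only through $s_\gamma^2\Mc^2$. Suppose that $\delta_d>0$ and that
$\delta_u\le2\delta_d$ is nonzero. Then the integrand of $\Delta C_i/\delta_u$
is non-negative and decreases with $s_\gamma^2\Mc^2$. Equation~(\ref{eq:mstar})
yields our first result:
\begin{equation}
\boxed{\ \frac{\Delta C_i}{\delta_u}\ \ge\ \int_0^1\!dx\,
\frac{w_i(x)\,m_t^2}{(1-x)\,m_*^2+x\,s_\gamma^2m_t^2}
\left[\delta_d-\frac{1-x}2\,\delta_u\right].\ }
\label{eq:R1}
\end{equation}
Apart from constants, the right-hand side contains only $C_V$, $C_u$, $C_d$,
and $X$. For $0\le X<2c_\gamma$, it is the best bound that follows from BFB and
$Z_2\le\Lambda/6$, as shown in Appendix~\ref{app:opt}. At fixed $\delta_{u,d}$
and $X$, it grows as $\ln(1/s_\gamma^2)$ when $s_\gamma\to0$. Thus neither
heavy scalars nor a small mixing angle can hide the effect.

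For $\delta_u>0$, replacing $1-x$ by 1 in the square bracket gives the simpler
form
\begin{equation}
D\ge K\,\delta_u\left(\delta_d-\frac{\delta_u}2\right),\qquad
K\equiv\frac{8.25\,G_7(y_*)+2.10\,G_8(y_*)}{s_\gamma^2}\,,\qquad
y_*=\frac{s_\gamma^2m_t^2}{m_*^2}\,.
\label{eq:K}
\end{equation}
The integral in Eq.~(\ref{eq:R1}) decreases with $s_\gamma^2$ and with $m_*^2$.
In turn, $m_*^2$ increases with $X$, and also with $s_\gamma^2$ when $X\ge0$.
Hence, in a region $|s_\gamma|\le s_0$, $X\le X_0$ with
$0\le X_0<2(1-s_0^2)^{1/2}$, we may evaluate $K$ at the corner $(s_0,X_0)$.

\medskip

\noindent{\bf A ceiling on $\Mc$.}
We now assume Eq.~(\ref{eq:VZ2}) and set $p=c_\beta^2$, $q=s_\beta^2$. The
potential is quadratic in the bilinears $\Phi_i^\dagger\Phi_j$. Expand it in
their deviations from the vacuum values, as in the bilinear
formalism~\cite{Ivanov}. The linear term is a Hermitian form in the doublets
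that annihilates the vacuum, so it equals $\Mc^2{\cal H}_2^\dagger{\cal H}_2$.
The quadratic term is $V_4$ evaluated on the deviations.

Consider the CP-even fluctuation $\Phi_j^0=v_j(1+\xi_j/v)/\sqrt2$, with
$(v_1,v_2)=v(c_\beta,s_\beta)$. Its norm is $p\xi_1^2+q\xi_2^2$, and
${\cal H}_2^0=\sqrt{pq/2}\,(\xi_2-\xi_1)$. To first order, $|\Phi_1|^2$,
$|\Phi_2|^2$, and $\Phi_1^\dagger\Phi_2$ change by $vp\xi_1$, $vq\xi_2$, and
$v\sqrt{pq}\,(\xi_1+\xi_2)/2$. The mass term is therefore
$\frac12{\cal B}(\xi,\xi)$, where
\begin{align}
{\cal B}(\xi,\xi')={}&\Mc^2\,pq\,(\xi_2-\xi_1)(\xi_2'-\xi_1')
+v^2\Big[\lambda_1p^2\xi_1\xi_1'+\lambda_2q^2\xi_2\xi_2'\nonumber\\
&+\lambda_3pq\,(\xi_1\xi_2'+\xi_2\xi_1')
+\tfrac12\lambda_{45}pq\,(\xi_1+\xi_2)(\xi_1'+\xi_2')\Big].
\label{eq:B}
\end{align}
The state $h$ is the vector $\xi=C\equiv(C_1,C_2)$. Its eigenvalue equation is
${\cal B}(C,\xi')=M_h^2(pC_1\xi_1'+qC_2\xi_2')$ for all $\xi'$. Define
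\begin{equation}
\epsilon\equiv C_1+C_2\,,\qquad
\omega\equiv(q-p)\,\frac{C_2+C_1}{C_2-C_1}\,.
\end{equation}
Both vanish for equal and opposite couplings. Choosing $\xi'=(-q,p)$ and
$\xi'=(1,1)$, we find
\begin{align}
\frac{2(\Mc^2-M_h^2)}{v^2}&=\lambda_3+\omega\lambda_{345}
-2\,\frac{\lambda_2qC_2-\lambda_1pC_1}{C_2-C_1}\,,
\label{eq:E1}\\
\frac{M_h^2}{v^2}\,C_V&=\lambda_1p^2C_1+\lambda_2q^2C_2
+\lambda_{345}\,pq\,\epsilon\,.
\label{eq:E2}
\end{align}

In the wrong-sign regime $C_1\le0<C_2$, we have $|\omega|\le1$. Since BFB
requires $\lambda_{1,2}\ge0$, the last term of Eq.~(\ref{eq:E1}) can only lower
$\Mc$. For $\omega\ge0$, the first two conditions of Eq.~(\ref{eq:unit}) give
$\lambda_3+\omega\lambda_{345}\le2\Lambda(1+\omega)/3$. For $\omega<0$, the
first and third give
$\lambda_3+\omega\lambda_{345}
=(1-|\omega|)\lambda_3-|\omega|\lambda_{45}\le2\Lambda/3$.
With $\omega_+=\max(\omega,0)$, this is our second result:
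\begin{equation}
\boxed{\ \Mc^2\ \le\ M_h^2+\frac{\Lambda v^2}3\,(1+\omega_+)\,.\ }
\label{eq:R2}
\end{equation}
It holds for every $t_\beta$, $M_H$, and $M_A$. Equality is attained for each
$0<\omega\le1-3M_h^2/\Lambda v^2\simeq0.97$, as shown in
Appendix~\ref{app:opt}. At $\omega=0$, the ceiling is 724 GeV for
$\Lambda=8\pi$ and 520 GeV for $\Lambda=4\pi$.

\medskip

\noindent{\bf A floor on the diphoton form factor.}
The $hH^+H^-$ coupling of the $\mathbb Z_2$ models is given in Eq.~(3.27) of
Ref.~\cite{FGHS}. In our variables it reads
\begin{equation}
X\Mc^2=C_V\,(2\Mc^2-M_h^2)-\epsilon\,Y\,,\qquad Y\equiv\overline M^2-M_h^2\,.
\label{eq:ghpm}
\end{equation}
The case $\epsilon=0$ is the known nondecoupling. For $\epsilon\ne0$, we must
control $Y$.

Adding $\lambda_{45}$ to both sides of Eq.~(\ref{eq:E1}) gives
$Y\le(1+\omega)\lambda_{345}v^2/2$. UNIT implies
$\lambda_3+2\lambda_{45}\le\Lambda$, which is the same as
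$\lambda_{345}v^2/2\le\Lambda v^2/2+\Mc^2-M_h^2-Y$. Together these bound $Y$
from above. For a lower bound, we use that $h$ is the lighter CP-even state, so
${\cal B}(\xi,\xi)\ge M_h^2\,p$ at $\xi=(1,0)$. This reads
$q\overline M^2+p\lambda_1v^2\ge M_h^2$, and $\lambda_1\le\Lambda/3$. Thus
\begin{equation}
-\frac{\Lambda v^2}{3t_\beta^2}\le Y\le Y_{\max}\equiv
\frac{1+\omega}{2+\omega}\left(\frac{\Lambda v^2}2+\Mc^2-M_h^2\right).
\end{equation}
Inserting this in Eq.~(\ref{eq:ghpm}) gives our third result:
\begin{equation}
\boxed{\ X\ \ge\ C_V\left(2-\frac{M_h^2}{\Mc^2}\right)
-\frac1{\Mc^2}\max\left(\epsilon\,Y_{\max},\
-\frac{\epsilon\,\Lambda v^2}{3t_\beta^2}\right).\ }
\label{eq:R3}
\end{equation}

\begin{table}[t]
\caption{\label{tab:main}
The six wrong-sign scenarios. The superscripts on {\bf A} are the signs of
$C_d$ and $C_\ell$. The third and fourth columns are taken from
Ref.~\cite{HLP}, where the SM has $\chi^2=85.29$. The bounds in the last column
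use $\Lambda=8\pi$ and hold in the regions of Eqs.~(\ref{eq:boxA}) and
(\ref{eq:boxZ}).}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|l}
\hline
Scenario & Potential & $\chi^2_{\min}$ & $1\sigma$ interval & This work\\ \hline
{\bf A}$^{-+}$ & general & 77.20 & $\delta_u\in[0.06,0.14]$ &
$\delta_u\le0.035$ for all heavy masses\\
{\bf A}$^{--}$ & general & 77.03 & $\delta_u\in[0.07,0.14]$ &
$\delta_u\le0.035$ for all heavy masses\\
{\bf A}$^{+-}$ & general & 75.52 & $\delta_u\in[0.03,0.11]$ & not excluded\\
\hline
{\bf II}$^-$ & soft $\mathbb Z_2$ & 86.62 & $X\in[-3.3,-0.8]$ &
$\Mc\le742$ GeV; $X>1.7$ if $\Mc\ge670$ GeV\\
{\bf IV}$^-$ & soft $\mathbb Z_2$ & 85.55 & $X\in[-3.7,-1.3]$ &
$\Mc\le742$ GeV; $X>1.7$ if $\Mc\ge670$ GeV\\
{\bf III}$^-$ & soft $\mathbb Z_2$ & 78.96 & $X\in[-3.3,-1.2]$ &
$X\le-1.2$ requires $\Mc<134$ GeV\\ \hline
\end{tabular}
\end{table}

\medskip

Table~\ref{tab:main} compares the three inequalities with the fits of
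Ref.~\cite{HLP}. The consequences, worked out in the next section, are these:
\begin{itemize}
\item In {\bf A}$^{-\pm}$, the whole $1\sigma$ region violates the
$b\to s\gamma$ limit. The best-fit points exceed it by more than a factor of
five.
\item The $\mathbb Z_2$ versions of {\bf II}$^-$ and {\bf IV}$^-$ have no
solution with $|C_d|\simeq C_u$ and $\Mc>800$ GeV. Above the updated limit of
670 GeV, they require $\Delta S^\gamma>0.28$, opposite in sign to the fit.
\item The $\mathbb Z_2$ version of {\bf III}$^-$ has $\Delta S^\gamma>0$, also
opposite in sign to the fit, as soon as $\Mc>171$ GeV.
\end{itemize}

\section{Discussion}
\label{sec:disc}

We first consider {\bf A}$^{-+}$ and {\bf A}$^{--}$, to which Ref.~\cite{HLP}
applies no $b\to s\gamma$ constraint. By the intervals listed in its
Appendix~A, both $1\sigma$ regions lie inside
\begin{equation}
|s_\gamma|\le0.28\,,\qquad X\le0.3\,,\qquad\delta_d\ge1.79\,,
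\label{eq:boxA}
\end{equation}
and have $0.06\le\delta_u\le0.14$. At the corner of Eq.~(\ref{eq:boxA}), we
find $m_*=137$ GeV, $y_*=0.111$, and $K=9.07$. Equation~(\ref{eq:K}) then gives
\begin{equation}
D\ge9.07\times0.06\times1.76>0.95
\end{equation}
throughout these regions, in conflict with Eq.~(\ref{eq:Dlim}). Conversely, for
$C_u>0$, Eq.~(\ref{eq:Dlim}) requires $\delta_u\le0.035$, and hence
$C_u/C_V>0.96$. The fitted reduction of the top coupling is thus unavailable.
Table~\ref{tab:K} gives the limits for other regions. It includes $X_0=1$
because the fitted values of $X$ are biased downward by the $Z\gamma$ form
factor discussed in Appendix~\ref{app:za}.

\begin{table}[t]
\caption{\label{tab:K}
Equations~(\ref{eq:mstar}), (\ref{eq:G}), and (\ref{eq:K}) at
$(|s_\gamma|,X)=(s_0,X_0)$. The last column is the limit on $C_V-C_u$ for
$|s_\gamma|\le s_0$, $X\le X_0$, and $\delta_d\ge1.79$, obtained from
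$\delta_u\le1.79-(1.79^2-1.1/K)^{1/2}$.}
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{1.5ex}
\begin{tabular}{cc|cccc|c}
\hline
$s_0$ & $X_0$ & $m_*/s_0$ [GeV] & $G_7(y_*)$ & $G_8(y_*)$ & $K$ &
$\delta_u^{\max}$\\ \hline
0.28 & 0.3 & 489 & 0.0679 & 0.0722 & 9.07 & 0.035\\
0.20 & 0.3 & 680 & 0.0451 & 0.0504 & 11.9 & 0.026\\
0.10 & 0.3 & 1357 & 0.0172 & 0.0209 & 18.6 & 0.017\\ \hline
0.28 & 1 & 649 & 0.0479 & 0.0532 & 6.46 & 0.049\\
0.20 & 1 & 895 & 0.0312 & 0.0362 & 8.34 & 0.038\\
0.10 & 1 & 1772 & 0.0115 & 0.0143 & 12.5 & 0.025\\ \hline
\end{tabular}
\end{table}

Reference~\cite{HLP} reports four best-fit points for {\bf A}$^{-\pm}$, with
and without its theoretical constraints. All four have $s_\gamma^2\le0.0241$,
$X<0$, $\delta_u\ge0.097$, and $\delta_d\ge1.87$. In this region $K\ge15.9$, so
\begin{equation}
\Delta C_7\ge0.26\,,\qquad D\ge2.8\,.
\end{equation}
In contrast, the product $\delta_u\delta_d$ is some 30 to 40 times smaller in
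type I and in {\bf A}$^{+\pm}$. Our bound does not exclude those scenarios.

Equation~(\ref{eq:R1}) is exact for the one-loop coefficients, but the numbers
above omit QCD corrections to the matching. Their size can be estimated from
type II. At $\Mc=670$ GeV, the one-loop formula gives $|D|=0.49$, whereas the
one- and two-sided 95\% CL intervals end at $0.34$ and $0.41$. This suggests a
reduction of 15\%--30\%. Even a 30\% reduction would leave the published
$1\sigma$ regions and the best-fit points excluded. It would, however, reopen a
corner near $|s_\gamma|=0.28$ and $\delta_u=0.06$ if $X$ were as large as 1.

\medskip

We next turn to the $\mathbb Z_2$ models. The $1\sigma$ regions of
{\bf II}$^-$, {\bf III}$^-$, and {\bf IV}$^-$ all lie inside
\begin{equation}
|\epsilon|\le0.1\,,\qquad C_2-C_1\ge1.9\,,\qquad C_V\ge0.96\,,\qquad
t_\beta\ge2\,.
\label{eq:boxZ}
\end{equation}
Here $|\omega|\le0.053$, and Eqs.~(\ref{eq:R2}) and (\ref{eq:R3}) become
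\begin{equation}
\Mc\le742~{\rm GeV}\,,\qquad
X\ge1.86-\left(\frac{233~{\rm GeV}}{\Mc}\right)^2.
\label{eq:num}
\end{equation}
For $\Lambda=4\pi$, the ceiling drops to 533 GeV.

For {\bf II}$^-$ and {\bf IV}$^-$, the condition $\Mc>800$ GeV requires
$\omega>0.229$. For $t_\beta\ge1$ this means $|C_d|/C_u<0.63$, far from the
fitted values near 1. For $\Lambda=4\pi$, it would require $\omega>1$, so no
negative $C_d$ is possible at all.

With the updated limit of 670 GeV, the region of Eq.~(\ref{eq:boxZ}) is still
empty for $\Lambda=4\pi$. For $\Lambda=8\pi$, a window up to 742 GeV remains.
Tree-level UNIT and BFB cannot close it, as the example in
Appendix~\ref{app:opt} shows. Within the window, Eq.~(\ref{eq:num}) gives
$X>1.7$ and $\Delta S^\gamma>0.28$, which by itself lowers the diphoton width
by about 8\% or more. The fitted values are
$\Delta S^\gamma=-0.35$ and $-0.40$, with errors of about $0.2$.

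For {\bf III}$^-$, there is no comparable mass limit from $b\to s\gamma$.
Equation~(\ref{eq:num}) nevertheless gives $X>0$ for $\Mc>171$ GeV, and
$X>1.2$ for $\Mc>300$ GeV. The fitted interval $X\le-1.2$ can be reached only
for $\Mc<134$ GeV.

The $\mathbb Z_2$ hypothesis is essential for these statements. A hard-breaking
term $\lambda_7|\Phi_2|^2\Phi_1^\dagger\Phi_2+{\rm h.c.}$ adds a contribution
of order $\lambda_7t_\beta$ to Eq.~(\ref{eq:E1}) and can lift the ceiling. The
fitted regions of types II and IV in Ref.~\cite{HLP} must therefore be read as
requiring hard breaking, as must that of type III unless $H^\pm$ is light.

\section{Conclusions}
\label{sec:conc}

We have derived three analytic bounds on wrong-sign 2HDMs,
Eqs.~(\ref{eq:R1}), (\ref{eq:R2}), and (\ref{eq:R3}). The first converts
$b\to s\gamma$ into a constraint on the 125 GeV Higgs couplings for a general
stable potential. It can be added to any coupling fit without introducing new
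parameters. With a wrong-sign bottom coupling, it excludes the reduced top
coupling preferred by the Aligned fits of Ref.~\cite{HLP}.

\medskip

For a softly broken $\mathbb Z_2$ symmetry, the other two bounds show that the
fitted regions of {\bf II}$^-$ and {\bf IV}$^-$ cannot be realized, and that
{\bf III}$^-$ reaches its fitted region only with a very light charged Higgs
boson. Of the six wrong-sign scenarios, only {\bf A}$^{+-}$ escapes all three
bounds.

\medskip

The bounds use the tree-level potential and one-loop amplitudes. Higher orders
in the scalar sector can be important near the mass ceiling~\cite{GMU}. We have
not computed new values of $\chi^2$, and we do not claim that a wrong sign is
impossible. In particular, the Aligned 2HDM with $C_d\simeq-1$ and
$C_u\simeq C_V$ remains to be tested by gluon fusion and direct searches.

\appendix

\section{Optimality}
\label{app:opt}

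For Eq.~(\ref{eq:R1}), fix $s_\gamma\ne0$, $0\le X<2c_\gamma$,
$Z_2=\Lambda/6$, and any $\Mc<m_*/|s_\gamma|$. Choose any $Z_3$ and $Z_7$ that
reproduce $X$, and let $M_H=M_A=N$. Define $u=c_\gamma a-2s_\gamma\real z$ and
$t=s_\gamma a+2c_\gamma\real z$. Equation~(\ref{eq:mass}), together with
$M_A^2=\Mc^2+(Z_4-2Z_5)v^2/2$, gives
\begin{align}
2v^2V_4&=N^2\left[t^2+4({\rm Im}\,z)^2\right]+f\,,\nonumber\\
f&=M_h^2u^2-4\Mc^2|z|^2+2v^2b\,(Z_3a+2Z_7\real z+Z_2b)\,.
\end{align}
Consider the configurations with $t={\rm Im}\,z=0$. If $a=0$, then
$f=2v^2Z_2b^2>0$. Otherwise, rescale to $a=c_\gamma$, so that $z=-s_\gamma/2$,
$u=1$, and $b\ge b_0$. Then
\begin{equation}
f=M_h^2-s_\gamma^2\Mc^2+2X\Mc^2\,b+2v^2Z_2b^2\,.
\end{equation}
This increases with $b$, and it is positive at $b_0$ by our choice of $\Mc$.

Thus $f>0$ wherever the coefficient of $N^2$ vanishes. The set $a,b\ge0$,
$a+b=1$, $|z|^2\le ab$ is compact, so $V_4>0$ on all of it for large enough
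$N$. Letting $\Mc\to m_*/|s_\gamma|$ approaches equality in Eq.~(\ref{eq:R1}).
These potentials need not satisfy the remaining UNIT conditions, which could
strengthen the bound further.

\medskip

For Eq.~(\ref{eq:R2}), let $\mu=M_h^2/v^2$ and take
\begin{equation}
\lambda_1=\lambda_2=0\,,\qquad\lambda_3=\frac{2\Lambda}3\,,\qquad
\lambda_5=-\lambda_4=\frac\Lambda3\,,\qquad
q-p=\sqrt{\frac{\omega(\Lambda-3\mu)}{3\mu+\omega\Lambda}}\,.
\end{equation}
All the eigenvalues in Eq.~(\ref{eq:eig}) are at most $\Lambda$ in modulus.
BFB holds because
\begin{equation}
V_4=\frac{2\Lambda}3\left[|\Phi_1|^2|\Phi_2|^2-|\Phi_1^\dagger\Phi_2|^2
+(\real\Phi_1^\dagger\Phi_2)^2\right]\ge0\,.
\end{equation}
Fix $C$ by $\epsilon/(C_2-C_1)=\omega/(q-p)$ and $pC_1^2+qC_2^2=1$, with
$C_2>C_1$. Equation~(\ref{eq:E2}) reduces to
$3\mu[\omega+(q-p)^2]=\Lambda\omega[1-(q-p)^2]$, which holds by construction.
Equation~(\ref{eq:E1}) holds when $\Mc$ equals the ceiling. The condition
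$C_1\le0$ is $\omega\le q-p$, or equivalently $\omega\le1-3\mu/\Lambda$. The
other masses are $M_H^2=(1+\omega)\Lambda v^2/3$ and
$M_A^2=M_h^2+\omega\Lambda v^2/3$, so $h$ is the lightest state.

The ceiling is also approached with realistic couplings. Take $t_\beta=20$,
$C_2=-C_1=1$, and
$(\lambda_1,\lambda_3,\lambda_4,\lambda_5)=(0.05,\,16.3,\,-8,\,8)$.
Equation~(\ref{eq:E2}) gives $\lambda_2=0.258$, and $C_V=0.995$. The largest
eigenvalue is $25.06<8\pi$. BFB holds strictly, since $\lambda_{1,2,3}>0$ and
$\lambda_3+\lambda_4-|\lambda_5|=0.3$. The masses are
$\Mc\simeq M_H\simeq708$ GeV and $M_A\simeq130$ GeV, so $\Mc$ is about 2\%
below the ceiling. This example concerns the theoretical constraints only.

\section{CP violation}
\label{app:cp}

For a complex potential, rephase ${\cal H}_2$ so that
$h=c_\gamma\varphi_1-s_\gamma\varphi_2$. Equations~(\ref{eq:mass}) and
(\ref{eq:test}), and the expression for $g_{_{hH^+H^-}}$, then hold with
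$Z_{5,6,7}$ replaced by their real parts. Equation~(\ref{eq:mstar}) is
therefore unchanged. The term in $\Delta C_i$ that is bilinear in $\zeta_u$ and
$\zeta_d$ has modulus at least $|\delta_u\delta_d|\,G_i(y_*)/s_\gamma^2$.

In the $\mathbb Z_2$ models, choose the vacuum values real and positive, and
let $\xi_j$ and $\lambda_5$ be complex. With $\sigma=\xi_1^*+\xi_2$, the first
and last terms of Eq.~(\ref{eq:B}) become
\begin{equation}
\Mc^2\,pq\,\real\!\left[(\xi_2-\xi_1)^*(\xi_2'-\xi_1')\right]
\quad{\rm and}\quad
\tfrac12v^2pq\,\real\!\left(\lambda_4\sigma^*\sigma'
+\lambda_5\sigma\sigma'\right).
\end{equation}
The other terms involve only the real parts of $\xi$ and $\xi'$. Assume
$\real C_1\le0<\real C_2$, define $\omega$ from the real parts, and set
$\widetilde\omega=|q-p|\,|C_1^*+C_2|/\real(C_2-C_1)\ge|\omega|$. The choice
$\xi'=(-q,p)$ now gives
\begin{equation}
\frac{2(\Mc^2-M_h^2)}{v^2}\le
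\lambda_3+\omega(\lambda_3+\lambda_4)+\widetilde\omega\,|\lambda_5|\,.
\end{equation}
Write $\widetilde\omega=|\omega|+(\widetilde\omega-|\omega|)$. Using
Eq.~(\ref{eq:unit}) as before, and $|\lambda_5|\le\Lambda/3$ for the remainder,
we obtain
\begin{equation}
\Mc^2\le M_h^2+\frac{\Lambda v^2}3
\left[1+\omega_++\frac{\widetilde\omega-|\omega|}2\right].
\end{equation}
At large $t_\beta$, with $C_2=1$ and $C_1=-e^{i\theta}$, the square bracket is
$1+\sin|\theta/2|/(2-2\sin|\theta/2|)$. The ceiling then stays below 800 GeV
for $|\theta|\le36^\circ$.

\section{The $Z\gamma$ form factor}
\label{app:za}

Reference~\cite{HLP} uses $\Delta S^{Z\gamma}/\Delta S^\gamma\simeq4.8$ for a
heavy $H^\pm$. For a heavy particle in the loop, the $Z\gamma$ amplitude follows
from the $\gamma\gamma$ one by replacing one electric charge with the vector
coupling to the $Z$ boson. Take $s_W^2=0.223$. For the top quark, the
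replacement gives the ratio $(1/4-2s_W^2/3)/(2s_Wc_W/3)=0.365$. This agrees, up
to finite-mass effects, with the ratio $0.6891/1.826=0.377$ in Eq.~(10) of
Ref.~\cite{HLP}, and so confirms the normalization. For $H^\pm$, the same
replacement gives
\begin{equation}
\frac{\Delta S^{Z\gamma}}{\Delta S^\gamma}\simeq
\frac{1/2-s_W^2}{s_Wc_W}\simeq0.67\,,
\end{equation}
about seven times smaller than the value used there. The $Z\gamma$ excess
included in that fit therefore pulls $X$ too strongly toward negative values.
We have quoted the fitted intervals as published. The three inequalities do not
depend on them.

\end{document}
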